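# Testing Monotonicity of Distributions Over Every Poset with $O(n/\log n)$ Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliakbarpour, Gouleakis, Peebles, Rubinfeld and Yodpinyanee showed that testing monotonicity of a distribution over a matching of size $n$ takes $\Theta(n/\log n)$ samples. For general posets their upper bound was linear. We show that $O(n/\log n)$ samples suffice for *every* poset on $n$ elements, for every fixed distance $\epsilon$. More precisely, once $n$ is large in terms of $\epsilon$, our tester uses $O\big(\frac{n\log^2(1/\epsilon)}{\epsilon\log n}\big)$ samples, with an absolute implied constant. We also raise the lower bound to $\Omega\big(\frac{n}{\epsilon\log n}\big)$.

**Keywords:** Property Testing; Monotone Distributions; Partially Ordered Sets; Polynomial Method

## 1 Introduction

A distribution $p$ on a poset is *monotone* if $u\preceq w$ implies $p(u)\le p(w)$. A tester knows the poset and receives samples from $p$. It must decide whether $p$ is monotone or $\epsilon$-far from every monotone distribution.

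Batu, Kumar and Rubinfeld [BKR04] introduced this problem. Bhattacharyya, Fischer, Rubinfeld and Valiant [BFRV11] posed it for general posets and showed that a matching needs $n^{1-o(1)}$ samples. Aliakbarpour et al. [AGPRY19] improved this to $\Omega(n\log^2(1/\epsilon)/\log n)$. They gave testers using $O(n/(\epsilon^2\log n))$ samples for matchings and $O(\Delta^3n/(\epsilon^2\log n))$ samples for bipartite posets of maximum degree $\Delta$. For arbitrary posets their bound is $O(n/\epsilon^2)$, the cost of learning $p$. To our knowledge, no $o(n)$ bound for all posets has been proved since.

**Our results and approaches.**

1. We test monotonicity over any poset with $O\big(\frac{n\log^2(1/\epsilon)}{\epsilon\log n}\big)$ samples, for $n\ge n_0(\epsilon)$. There is no dependence on the degree, and the dependence on $\epsilon$ is better than in [AGPRY19] even for matchings.
2. We show that matchings need $\Omega\big(\frac n{\epsilon\log n}\big)$ samples. This follows from the lower bound of [AGPRY19] by a standard dilution argument.

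So for every small fixed $\epsilon$, the worst-case sample complexity is $\Theta(n/\log n)$, and the matching is a hardest poset. The leading constant is determined up to a factor $O(\log^2(1/\epsilon))$. We do not know whether this factor is needed. Our threshold $n_0(\epsilon)$ grows very quickly, and we make no claim about running time.

**Other related work.** Total orders need $\Theta(\sqrt n)$ samples for fixed $\epsilon$ [BKR04, ADK15]. Rubinfeld and Vasilyan [RV20] obtained $O(n/(\epsilon^2\log n))$ for the hypercube with $n$ vertices, using a learning algorithm specific to that poset. Chakrabarty et al. [CCRSW25] study the hypercube with the stronger subcube-conditioning oracle.

Our use of Chebyshev polynomials follows Wu and Yang [WY19]. Ferreira Pinto Jr. and Harms [FH25] used them to get a similar improvement, from $1/\epsilon^2$ to nearly $1/\epsilon$, for testing support size. Other borrowed ideas are credited where they appear.

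## 2 Preliminaries

Distances are in total variation, and testers must succeed with probability $2/3$. We use the following description of the distance to monotonicity.

**Fact 2.1** ([AGPRY19, Section 6]). *Let $\mathrm{viol}(p)$ be the maximum of $\sum_{(u,w)\in M}(p(u)-p(w))$ over matchings $M$ of pairs $u\prec w$. The distance of $p$ to monotonicity lies between $\mathrm{viol}(p)/2$ and $\mathrm{viol}(p)$.*

**The bipartite graph.** As in [AGPRY19], take a *bottom* copy $U$ and a *top* copy $W$ of the domain, and join $u\in U$ to $w\in W$ when $u\prec w$. Put $f(v)=np(v)$ on both copies and $f(S)=\sum_{v\in S}f(v)$. Thus $f(U)=f(W)=n$.

Let $\nu(A,B)$ be the maximum size of a matching between $A\subseteq U$ and $B\subseteq W$. A family of *pieces* is a collection of disjoint vertex sets. Its *value for $(A,B)$* is $\sum_S\nu(A\cap S,B\cap S)$, summed over the pieces.

**Sampling.** A *batch of rate $r$* consists of $\mathrm{Poi}(2rn)$ samples, each assigned to one of its two copies at random. The counts $Z(v)\sim\mathrm{Poi}(rf(v))$ are independent. We write $Z(S)=\sum_{v\in S}Z(v)$.

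**Parameters.** For a large absolute constant $C_0$, put
$$L=\ln n,\qquad \lambda=\frac{C_0\ln^2(2/\epsilon)}{\epsilon L},\qquad F=\frac{1000L}{\lambda}.$$
Constants in $O(\cdot)$ are absolute unless subscripted. The notation $o(\cdot)$ refers to $n\to\infty$ with $\epsilon$ fixed. Note that $F\le L^2$ and $F=\Theta_\epsilon(L^2)$.

The *norm* of a polynomial is the sum of the absolute values of its coefficients. The Chebyshev polynomial $T_d$ has norm at most $3^d$.

## 3 Overview of Our Techniques

### 3.1 The lower bound

Mixing a hard instance with the uniform distribution shrinks the distance and the fraction of useful samples by the same factor. This gives the following theorem, proved in Section 4.

**Theorem 3.1.** *For all $\epsilon$ below an absolute constant and all large even $n$, testing monotonicity over the matching on $n$ elements requires $\Omega(n/(\epsilon\log n))$ samples.*

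### 3.2 The upper bound

**Theorem 3.2 (main).** *There is an absolute constant $C$ with the following property. For every $\epsilon\in(0,1/2]$ and $n\ge n_0(\epsilon)$, every poset on $n$ elements has a monotonicity tester that uses at most*
$$\frac{C\,n\log^2(1/\epsilon)}{\epsilon\log n}$$
*samples.*

If $p$ is far from monotone, then for some threshold a large matching joins bottom vertices above the threshold to top vertices below it. With $O(n/\log n)$ samples we can estimate sums of polynomials in $f$ of degree $O(\log n)$. Such a polynomial can tell whether $f(w)$ is below the threshold, but only with constant error. Summing over all edges would let these errors swamp the matching.

We therefore ask about each top vertex $w$ only a few times. Each time, we multiply the answer by a *detector*: a bounded polynomial indicating that some neighbor of $w$ is above the threshold. There are two constructions.

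**Moderate degrees.** If $p$ is monotone, then $f(u)$ is at most the average of $f$ over any $\Delta_u$ neighbors of $u$. This lets us examine $u$ with a polynomial of degree about $\log n/\sqrt{\Delta_u}$. An OR of noisy inputs with costs $\omega_u$ can be computed at cost $O((\sum\omega_u^2)^{1/2})$ (Section 6). For most $w$, the sum of $1/\Delta_u$ over its neighbors is bounded, so the detector has degree $O(\log n)$.

**High degrees.** Here the OR has too many inputs. We use a few samples to find pieces of roughly polylogarithmic size that retain many violations. Inside a piece, $w$ can find a neighbor above the threshold with only $(\log n)^{1/10}$ queries (Section 5). The acceptance probability of this search is the detector.

Section 7 assembles the tester.

## 4 A Lower Bound for the Matching Poset

**Proof of Theorem 3.1.** By [AGPRY19, Section 5.1], there is a constant $\epsilon_0>0$ for which testing the matching at distance $\epsilon_0$ requires $\Omega(n/\log n)$ samples. Let $a=2\epsilon/\epsilon_0\le1$, and put $p'=ap+(1-a)\cdot\mathrm{uniform}$.

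If $p$ is monotone, so is $p'$. If $p$ is $\epsilon_0$-far, then $\mathrm{viol}(p')=a\,\mathrm{viol}(p)\ge2\epsilon$, so $p'$ is $\epsilon$-far. With probability $0.99$, simulating $s$ samples of $p'$ takes at most $100as$ samples of $p$. After constant amplification, a tester for $p'$ thus gives a tester for $p$ with $O(as)$ samples. Hence $as=\Omega(n/\log n)$. ∎

## 5 Reduction from General Graphs to Small Pieces

This section concerns an arbitrary known bipartite graph with sides $U,W$ and unknown sets $A\subseteq U$, $B\subseteq W$. We receive noisy information about $A$ and none about $B$. The argument combines conditioning, as in correlation rounding [BRS11], with the link between eigenvalues and small sets found by Arora, Barak and Steurer [ABS10].

### 5.1 Finding the pieces

Suppose the graph has at most $N$ vertices. Fix a finite set $\mathcal Y\subset\mathbb R^U$ and parameters
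$$D\ge2,\quad R\ge1,\quad 0<\rho\le\tfrac12,\quad \delta=\rho^{16},\quad \ell\ge\rho N,\quad \kappa,\beta\in[\rho,1].$$
An *instance* consists of $A$, $B$, a matching $M$ between them, a vector $g\in[0,1]^U$, and the law of a random vector $Y\in\mathcal Y$, such that:

1. $|M|\ge\ell$, and $g\ge\kappa$ on the bottom endpoints of $M$;
2. $|W\setminus B|\le\ell/\beta$ and $\sum_{u\notin A}g(u)\le\kappa\beta\ell/64$;
3. $\mathbf E\|\Pi(Y-g)\|_2^2\le R\cdot\mathrm{rank}\,\Pi+\delta^2N$ for every orthogonal projection $\Pi$.

**Lemma 5.1.** *There is a randomized algorithm that receives $\lceil\delta^{-2}\rceil$ independent copies of $Y$ and outputs pieces of size at most $(R/\delta^5)^{1+2/D}$. On every instance, their expected value for $(A,B)$ is at least $\rho^{36D}N$.*

We need the following variant of the bound in [ABS10]. Its proof is in Section 5.3.

**Lemma 5.2.** *Let $X$ be a symmetric nonnegative matrix of order at most $N$ with row sums at most $1$, and let $m$ be even. Suppose $\mathbf 1_S^{\top}X\mathbf 1_S\le\frac12\delta^{2D}|S|$ whenever $|S|\le m$. Then at most $49\delta^{-2}m^{1/D-1}N$ eigenvalues of $X$ are at least $\delta$.*

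**Proof of Lemma 5.1.** There are finitely many deterministic algorithms. By the minimax theorem and compactness, it suffices to achieve the bound on average over a known, finitely supported prior on instances.

Choose an even $m$ between $(49R/\delta^4)^{1+2/D}$ and $(R/\delta^5)^{1+2/D}$. Then $m^{1-1/D}\ge49R/\delta^4$.

*Choosing when to stop.* Let $g_t$ be the posterior mean of $g$ after $t$ observations. Martingale increments are orthogonal, so $\sum_t\mathbf E\|g_{t+1}-g_t\|_2^2\le N$. Fix $t<\lceil\delta^{-2}\rceil$ whose term is at most $\delta^2N$. With probability at least $1/2$, the first $t$ observations satisfy
$$\mathbf E\big[\|g_{t+1}-g_t\|_2^2\mid Y_1,\dots,Y_t\big]\le2\delta^2N.\tag{1}$$
Condition on such observations from now on. Define
$$x_{uw}=\Pr[(u,w)\in M],\qquad b(w)=\Pr[w\in B],\qquad e(u)=\mathbf E[g(u)\mathbf 1_{u\notin A}].$$
Then $x$ is a fractional matching of total weight at least $\ell$. Writing $x(v)$ for the weight at a vertex, we have $g_t(u)\ge\kappa x(u)$ and $b(w)\ge x(w)$.

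*Removing dense sets.* As long as possible, remove a set $S$ of at most $m$ vertices whose internal $x$-weight exceeds $\delta^{2D}|S|/4$. If at least $\ell/8$ vertices are removed, output the removed sets. Their expected value is at least $\delta^{2D}\ell/32$.

Otherwise, also delete:

- each $w$ with $b(w)<\beta/8$;
- each $u$ with $x(u)<\ell/(4N)$;
- each $u$ with $e(u)>\kappa\beta x(u)/16$.

Each rule loses weight at most $\ell/4$. For the first, condition 2 shows that there are at most $2\ell/\beta$ such vertices. For the third, it shows that $\sum_ue(u)\le\kappa\beta\ell/64$.

The remaining fractional matching $y$, viewed as a $U\times W$ matrix, has weight at least $\ell/8$. On each of its edges, $g_t(u)b(w)-e(u)\ge\kappa\beta x(u)/16\ge\kappa\beta\ell/(64N)$. Hence
$$\sum_{u,w}y_{uw}\big(g_t(u)b(w)-e(u)\big)\ge\rho^4N/512.\tag{2}$$

*Bounding the correlations.* Let $\Pi$ project onto the left singular vectors of $y$ with singular value at least $\delta$. Lemma 5.2, applied to the symmetric adjacency matrix of $y$, gives $R\cdot\mathrm{rank}\,\Pi\le\delta^2N$. Posterior means minimize squared error, so
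$$\mathbf E\|\Pi(g-g_{t+1})\|_2^2\le\mathbf E\|\Pi(g-Y_{t+1})\|_2^2\le2\delta^2N.$$
Together with (1) and orthogonality, this gives $\mathbf E\|\Pi(g-g_t)\|_2^2\le4\delta^2N$. Since $\|y^\top v\|_2\le\|\Pi v\|_2+\delta\|v\|_2$, we get $\mathbf E\|y^\top(g-g_t)\|_2\le3\delta\sqrt N$. By Cauchy–Schwarz and (2),
$$\mathbf E\sum_{u\in A,\,w\in B}y_{uw}\ \ge\ \mathbf E\,[g^\top y\mathbf 1_B]-\sum_{u,w}y_{uw}e(u)\ \ge\ \frac{\rho^4N}{512}-3\delta N\ \ge\ \frac{\rho^4N}{1024}.$$
A bipartite fractional matching is a convex combination of matchings. So some matching has at least this many edges in $A\times B$ in expectation. Output its edges as pieces.

Removing the conditioning, the expected value is at least $\frac12\min\{\delta^{2D}\ell/32,\ \rho^4N/1024\}\ge\rho^{36D}N$. ∎

### 5.2 Searching inside a piece

**Lemma 5.3.** *Let $D\ge1$ be an integer, $0<\rho\le1/2$, $c=\rho^{(1200D)^{9D}}$ and $q\ge1/c$. In a bipartite graph with $N\le q^D$ vertices, one can assign a randomized search to each top vertex $w$ so that:*

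- *the search makes at most $2q$ membership queries to an unknown $A\subseteq U$, and accepts only after finding a neighbor of $w$ in $A$;*
- *whenever $\nu(A,B)\ge\rho N$, we have $\sum_{w\in B}\Pr[\text{the search of }w\text{ accepts}]\ge cN$.*

**Proof.** Put $\rho_a=\rho^{(1200D)^a}$, $c_{8D}=\rho_{8D}$ and $c_a=\rho_{a+1}c_{a+1}$. By downward induction on $a$, we handle graphs with $N\le q^{D-a/8}$ and $\nu(A,B)\ge\rho_aN$, obtaining the sum $c_aN$. This suffices, because $c_0\ge\rho_{8D}^3\ge c$.

If $N\le q$, query all neighbors of $w$. The sum is then at least $\rho_aN\ge c_aN$. This covers $a=8D$.

Otherwise, let $j=\lceil\sqrt q\rceil$. Query independent uniform vertices $u_1,\dots,u_j\in U$, and form
$$Y=\frac{|U|}{j}\sum_{i:\,u_i\in A}\mathbf 1_{\{u_i\}}.$$
This vector has mean $g=\mathbf 1_A$ and covariance at most $(N/\sqrt q)I$. Apply Lemma 5.1 with $\rho_a$ and $32D$ in place of $\rho$ and $D$, and with $R=N/\sqrt q$, $\ell=\rho_aN$, $\kappa=1$, $\beta=\rho_a$. Since $\rho_a^{-80}\le q^{1/4}$, this takes at most $4q^{3/5}$ queries. The pieces have size at most
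$$(Nq^{-1/4})^{1+1/(16D)}\le Nq^{-1/8},$$
and their expected value is at least $2\rho_{a+1}N$.

It follows that the pieces with $\nu(A\cap S,B\cap S)\ge\rho_{a+1}|S|$ have expected total size at least $\rho_{a+1}N$. The search of $w$ continues in the piece containing $w$, and rejects if there is none. This gives the sum $\rho_{a+1}c_{a+1}N=c_aN$. The total number of queries is at most $q+32Dq^{3/5}\le2q$. ∎

### 5.3 Proof of Lemma 5.2

Let $v\ge0$ have at most $m$ nonzero entries. Integrating the hypothesis over the level sets of $v^2$ gives $\sum X_{ij}\min(v_i^2,v_j^2)\le\frac12\delta^{2D}\|v\|_2^2$. Also $\sum X_{ij}\max(v_i^2,v_j^2)\le2\|v\|_2^2$. By Cauchy–Schwarz, $v^\top Xv\le\delta^D\|v\|_2^2$. So every principal submatrix of order at most $m$ has operator norm at most $\delta^D$.

If $\|v\|_1\le1$, then deleting the $m/2$ largest entries of $v$ leaves a vector of Euclidean norm at most $\sqrt{2/m}$. Applying this to both $v$ and $Xv$ gives
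$$\|Xv\|_2\le\delta^D\|v\|_2+2\sqrt{2/m}.$$
Iterate from a basis vector for $t=\lceil\ln m/(2D\ln(1/\delta))\rceil$ steps. Every column of $X^t$ then has norm at most $7/\sqrt m$, so $\mathrm{tr}\,X^{2t}\le49N/m$. The lemma follows from $\delta^{-2t}\le\delta^{-2}m^{1/D}$. ∎

## 6 Polynomial Tools

### 6.1 Estimation and thresholds

We work with polynomials in the variables $t_S=f(S)/F$, for sets with $f(S)\le F$. Call a sum of such polynomials *estimable* if:

- each summand has degree at most $L/100$ and norm at most $n^{1/10}$;
- each summand involves $n^{o(1)}$ vertices, and each vertex is involved in $n^{o(1)}$ summands.

**Lemma 6.1.** *One batch of rate $\lambda$ determines an estimable sum to within $n^{3/4}$, with probability at least $1-n^{-1/5}$.*

**Proof.** To estimate $t_{S_1}\cdots t_{S_d}$, count the ordered tuples of $d$ distinct samples whose $j$-th entry lies in $S_j$, and divide by $(\lambda F)^d$. This estimator is unbiased and is at most $\prod_j(Z(S_j)/(\lambda F))$.

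A Poisson variable of mean $\mu$ has $j$-th moment at most $(\mu+j)^j$. By Hölder's inequality, the estimator has second moment at most $(1+2d/(\lambda F))^{2d}\le4^d$. Each summand therefore has an unbiased estimator with second moment at most $n^{1/5}4^{L/100}$. Summands on disjoint vertex sets have independent estimators, so the total variance is at most $n^{1.22}$. Apply Chebyshev's inequality. ∎

**Lemma 6.2.** *Let $0<\gamma\le F$, $K>0$ and $0<\eta<1$. Put*
$$d=\lceil\sqrt{F/\gamma}\,\ln(4/\eta)\rceil,\qquad\Psi(y)=\eta\,T_d(1-2y/F)^2.$$
*Then $\Psi\ge0$ everywhere, $\Psi\le\eta$ on $[0,F]$, $\Psi\ge1$ on $(-\infty,-\gamma]$, and $\Psi\le(4/\eta)^{8\sqrt{K/\gamma}}$ on $[-K,0]$.*

**Proof.** We have $|T_d|\le1$ on $[-1,1]$, and $T_d(1+2a^2)=\cosh(2d\,\mathrm{arcsinh}\,a)$. Use $\mathrm{arcsinh}\,a\ge a/2$ for $0\le a\le1$, and $\mathrm{arcsinh}\,a\le a$ for $a\ge0$. ∎

We will substitute $y=f(w)-f(u)$, or $y=f(w)-a$ with $0\le a\le2F$. The result has degree $2d$ and norm at most $21^{2d}$ in the variables $t_S$.

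We also use *amplifiers*. For $-1\le a<b\le1$ and $j\ge1$, there is a polynomial from $[-1,1]$ to $[0,1]$, of degree $O(j/(b-a)^2)$, that is at most $e^{-j}$ on $[-1,a]$ and at least $1-e^{-j}$ on $[b,1]$. By Hoeffding's inequality, a binomial tail with success probability $(1+x)/2$ has these properties.

### 6.2 A weighted OR of noisy inputs

Given weights $\omega_u>0$, the *weighted degree* of $\prod\alpha_u^{j_u}$ is $\sum\omega_uj_u$. The weighted degree of a polynomial is the maximum over its monomials.

The next lemma is a polynomial counterpart of quantum search with unequal costs [Amb10] and noisy inputs [HMW03]. Its proof is modeled on the purifiers of Belovs, Jeffery and Yolcu [BJY24], and uses the classical Schur function with constant parameters.

**Lemma 6.3.** *Let $\sum_u\omega_u^2\le\omega^2$ and $0<\xi<1$. There is a real polynomial $P$ of weighted degree $O(\omega/\xi)$ such that, when all $\alpha_u\in[-1,1]$:*

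- *$|P(\alpha)|\le1$;*
- *$P(\alpha)\le1/3$ if every $\alpha_u\le-\xi$;*
- *$P(\alpha)\ge2/3$ if some $\alpha_u\ge\xi$.*

**Proof.** Rescale so that $\omega=1$.

*One input.* For $\alpha\in[-1,1]$, define a power series $\psi(\zeta)$ by
$$\psi=\zeta\,\frac{\alpha+\psi}{1+\alpha\psi},\qquad\psi(0)=0.$$
By induction, its coefficient of $\zeta^j$ is a polynomial in $\alpha$ of degree at most $2j-1$. The series converges on the unit disc and satisfies $|\psi|\le|\zeta|$. For $|\alpha|<1$, this follows by iterating the equation from $\psi=0$, since the fraction preserves the disc. For $\alpha=\pm1$, we have $\psi=\pm\zeta$.

So $\mu(\alpha,\zeta)=(1+\psi)/(1-\psi)$ has positive real part. For real $\zeta\in(0,1)$ and $t=(1-\zeta)/(1+\zeta)$, the defining equation becomes
$$(1+\alpha)t\mu^2-2\alpha\mu-(1-\alpha)t=0.$$
Since $\mu>0$, we get $\mu\ge\xi/t$ when $\alpha\ge\xi$, and $\mu\le t/\xi$ when $\alpha\le-\xi$.

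*All inputs.* For $\mathrm{Re}\,s>0$, put
$$\Gamma(s)=\sum_u\omega_u\,\mu(\alpha_u,e^{-\omega_us}),\qquad Q(s)=\frac{\Gamma(s)}{1+\Gamma(s)}.$$
Then $|Q|\le1$. At $s_0=\xi/10$, input $u$ has $t=\tanh(\omega_us_0/2)\le\omega_u\xi/20$. Hence $\Gamma(s_0)\le1/20$ if every $\alpha_u\le-\xi$, and $\Gamma(s_0)\ge20$ if some $\alpha_u\ge\xi$.

*Truncation.* As a function of separate variables $\zeta_u$ in place of $e^{-\omega_us}$, $Q$ is holomorphic on the polydisc. This gives an absolutely convergent expansion
$$Q(s)=\sum_{\mathbf j}Q_{\mathbf j}(\alpha)e^{-s|\mathbf j|},\qquad|\mathbf j|=\sum_u\omega_uj_u.$$
The constant term of $\Gamma$ does not depend on $\alpha$, so $Q_{\mathbf j}$ is a real polynomial of degree at most $2j_u$ in $\alpha_u$. Let $T=300/s_0$, and average against the Fejér density:
$$P=\int_{\mathbb R}Q(s_0+ix)\frac{1-\cos Tx}{\pi Tx^2}\,dx=\sum_{|\mathbf j|\le T}\Big(1-\frac{|\mathbf j|}T\Big)e^{-s_0|\mathbf j|}Q_{\mathbf j}(\alpha).$$
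Then $|P|\le1$, and $P$ has weighted degree at most $2T$. Cauchy's estimate gives $|Q'|\le1/s_0$ on the line $\mathrm{Re}\,s=s_0$. Splitting the integral at $|x|=s_0/10$ yields
$$|P-Q(s_0)|\le\tfrac1{10}+\tfrac{80}{\pi Ts_0}\le\tfrac15.\qquad∎$$

## 7 An Algorithm for General Posets

We now prove Theorem 3.2. The tester has three stages, which use independent samples.

1. Draw a batch of rate $\lambda$, and put $\hat f(S)=Z(S)/\lambda$. Run Test 0.
2. Draw batches of much smaller rate to find pieces.
3. Draw a batch of rate $\lambda$, and run all instances of Tests 1–3 using Lemma 6.1.

It accepts if no test rejects.

### 7.1 Heavy elements and the choice of a threshold

Call a set $S$ *flagged* if $\hat f(S)\ge F/2$. Consider the singletons and the helper sets of Section 7.4, which do not depend on the samples. By Chernoff bounds, with probability $1-o(1)$ all these sets satisfy
$$f(S)>F\Rightarrow\hat f(S)\ge\tfrac F2,\qquad f(S)<\tfrac F4\Rightarrow\hat f(S)<\tfrac F2,\qquad f(S)<\tfrac F{16}\Rightarrow\hat f(S)<\tfrac F8.$$
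The sum of $|\hat f(v)-f(v)|$ over vertices with $f(v)\ge F/16$ has expectation $O(n/\sqrt L)$. So it is at most $\epsilon n/16$ with probability $1-o(1)$. We assume these events.

**Test 0.** Reject if some matching, each of whose edges has a flagged endpoint, satisfies $\sum(\hat f(u)-\hat f(w))>\epsilon n/8$.

Suppose $p$ is monotone. Every such edge has $f(w)\ge F/4$. If $f(u)<F/16$, then $w$ is flagged and the edge contributes negatively. The other edges contribute at most $\epsilon n/16$ in total. So Test 0 does not reject.

Next, for each *scale* $K=2^i$ with $1\le K\le2F$, put
$$\gamma=\frac{\epsilon K}{48},\qquad\sigma=\frac{c_*\epsilon^2}{(i+1)^2},\qquad\tau=\frac K\sigma,\qquad\ell=\frac n{10\tau}.$$
Here $c_*$ is a small absolute constant, chosen before $C_0$. Thus $\tau\ge1/(c_*\epsilon^2)$ exceeds any absolute constant we need, and $\gamma\ge8/\tau$.

For each positive multiple $\theta$ of $\gamma$ with $\theta+3\gamma\le K$, define the following sets of *unflagged* vertices:
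$$A^+=\{u:f(u)\ge\theta+3\gamma\},\qquad A=\{u:f(u)\ge\theta+2\gamma\},\qquad B=\{w:f(w)\le\theta\}.$$
There are $O_\epsilon(\ln L)$ pairs $(K,\theta)$. Call a pair a *witness* if $\nu(A^+,B)\ge10\ell$.

**Lemma 7.1.** *If $p$ is $\epsilon$-far from monotone and Test 0 does not reject, then a witness exists.*

**Proof.** Fact 2.1 gives a matching of violated edges with total violation $\sum(f(u)-f(w))\ge\epsilon n$.

A violated edge with a flagged endpoint has $f(u)\ge F/4$. Either $f(w)\ge F/16$, or $\hat f(w)<F/8\le f(u)/2$. If such edges carried violation $\epsilon n/2$, their empirical violation would be at least $\epsilon n/4-\epsilon n/16$, and Test 0 would reject. So the edges with both ends unflagged carry at least $\epsilon n/2$.

Give each of these edges the least scale $K\ge f(u)$. Edges with violation below $4\gamma$ carry at most $\frac\epsilon{12}\sum_u(1+2f(u))=\epsilon n/4$; discard them. Some scale carries at least $\epsilon n/(8(i+1)^2)$ of the rest, so it has at least $\epsilon n/(8K(i+1)^2)$ edges. Each of them lies in $A^+\times B$ for one of at most $48/\epsilon$ values of $\theta$. The most common value gives a witness. ∎

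From now on we fix $(K,\theta)$ and describe its tests.

### 7.2 Finding pieces from samples

Let $U'$ be a known set of unflagged bottom vertices. For $K\le\Lambda\le2L^2$ and a rate $r\le L^{-3}$, put
$$k=\Big\lceil\frac{240}\epsilon\ln\frac1\sigma\Big\rceil,\quad\rho=(\tau\Lambda)^{-2k},\quad\delta=\rho^{16},\quad\rho'=\rho^{72},\quad R=\Big(\frac{k!}{(r\Lambda)^k}\Big)^2,\quad m=\Big(\frac R{\delta^5}\Big)^2.$$

**Lemma 7.2.** *From $\lceil\delta^{-2}\rceil$ batches of rate $r$, one can construct pieces of size at most $m$, consisting of vertices of $U'$ and unflagged top vertices, with the following guarantee.*

*Suppose at most $\delta^2n/R$ vertices of $U'$ have $f(u)>\Lambda$. Let $B'\subseteq B$ satisfy $|B\setminus B'|\le\ell$ and $\nu(A^+\cap U',B')\ge\ell$. Then the expected value of the pieces for $(A,B')$ is at least $\rho'n$.*

**Proof.** Let $Y_u=\sqrt R\cdot\mathbf 1[Z(u)=k]$, so that $\mathbf EY_u=e^{-rf(u)}(f(u)/\Lambda)^k$. Put $g(u)=\mathbf EY_u$ if $f(u)\le\Lambda$, and $g(u)=1$ otherwise. Apply Lemma 5.1 to the graph induced on $U'$ and the unflagged top vertices, with
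$$N=2n,\qquad D=2,\qquad\beta=\sigma^2,\qquad\kappa=e^{-1}\big((\theta+3\gamma)/\Lambda\big)^k.$$

Condition 1 holds because $g\ge\kappa$ on $A^+\cap U'$.

For condition 2, at most $n/\gamma+\ell\le\ell/\sigma^2$ unflagged top vertices lie outside $B'$. Moreover,
$$\sum_{u\in U'\setminus A}g(u)\le\frac n\gamma\Big(\frac{\theta+2\gamma}\Lambda\Big)^k\le\frac\ell{\sigma^2}\,e\kappa\Big(1-\frac\epsilon{48}\Big)^k\le e\kappa\sigma^3\ell\le\frac{\kappa\beta\ell}{64}.$$

For condition 3, the $Y_u$ are independent with variance at most $R$, and $\|\mathbf EY-g\|_2^2\le\delta^2n$. ∎

### 7.3 Large scales

Suppose $K>(\ln L)^3$. Here $\tau\le L^3$ and $k=O_\epsilon(\ln\ln L)$. Apply Lemma 7.2 independently $J=\lceil L/\rho'\rceil$ times, with $U'$ the set of all unflagged bottom vertices, $\Lambda=2F$, and $r=L^{-3}/(J\lceil\delta^{-2}\rceil)$. The total rate is $L^{-3}$, and $Jm/\rho'=L^{O(k^2)}$.

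Let $E'$ be the set of edges that lie inside a piece in some run. It has maximum degree at most $Jm$. Take $\Psi$ from Lemma 6.2 with $\eta=\rho'/(8Jm)$.

**Test 1.** Estimate $\Phi_1=\sum_{(u,w)\in E'}\Psi(f(w)-f(u))$. Reject if the estimate exceeds $\rho'n/4$.

The degree of $\Psi$ is $O_\epsilon(Lk^2\ln L/\sqrt K)=o(L)$, so $\Phi_1$ is estimable. If $p$ is monotone, then $\Phi_1\le\rho'n/8$.

Suppose $(K,\theta)$ is a witness. The value of a run is at most $n$, so it is at least $\rho'n/2$ with probability at least $\rho'/2$. With probability $1-o(1)$ this happens in some run, and then $\Phi_1\ge\rho'n/2$. Since $\rho'=n^{-o(1)}$, Test 1 distinguishes the two cases.

### 7.4 Small scales: the tests

Suppose $K\le(\ln L)^3$. For large $n$, we have $\tau\le(\ln L)^4$ and $k=O_\epsilon(\ln\ln\ln L)$.

**Helper sets.** Let $\Delta=\lceil L^{3/2}\rceil$. Process the bottom vertices of the full graph in any order. Give $u$ the set $H_u$ of its currently unsaturated neighbors, keeping only $\Delta$ of them if there are more. Put $\Delta_u=|H_u|$, and add load $1/\Delta_u$ to each member of $H_u$. A top vertex becomes *saturated* when its load reaches $10\tau$.

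For nonempty $H_u$, put $h(u)=f(H_u)/\Delta_u$. At the end of the process:

- At most $\ell$ vertices are saturated.
- All loads are at most $11\tau$. So $\sum_uh(u)\le11\tau n$, and each top vertex lies in at most $11\tau\Delta$ helper sets.
- If $\Delta_u<\Delta$, then $H_u$ contains every unsaturated neighbor of $u$.

Call an unflagged $u$ *low* if $1\le\Delta_u<\tau^{18}$, *medium* if $\tau^{18}\le\Delta_u<\Delta$, and *high* if $\Delta_u=\Delta$. We *retain* a medium $u$ if $H_u$ is unflagged. We retain a high $u$ if $\hat f(H_u)\le2\tau^3\Delta$. Since $\tau^5\Delta=o(F)$, every retained vertex has $H_u$ unflagged, and so $f(H_u)\le F$.

A high vertex is *misclassified* if it is retained with $h(u)>4\tau^3$, or not retained with $h(u)\le\tau^3$. Each vertex is misclassified with probability at most $e^{-\lambda\tau^3\Delta/3}\le e^{-\sqrt L}$. So with probability $1-o(1)$, at most $ne^{-\sqrt L/2}$ vertices are misclassified at each small scale. We assume this too.

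**Examining a bottom vertex.** Let
$$\varphi_d(t)=\frac{1-T_d(1-2t)}{2d^2t},\qquad\text{so that}\qquad\varphi_d(\sin^2a)=\frac{\sin^2da}{d^2\sin^2a}.$$
This is a polynomial of degree $d-1$ and norm at most $9^d$. The right-hand expression is an average of terms $\cos 2ja$ with $|j|<d$. Hence on $[0,1]$,
$$\max\{0,\,1-2d^2t\}\le\varphi_d(t)\le\min\{1,\,1/(d^2t)\}.$$
For a retained $u$, put
$$d_u=\Big\lceil\sqrt{\frac F{\tau^5\Delta_u}}\,\Big\rceil,\qquad z_u=\frac{f(u)\,\varphi_{d_u}(t_{H_u})}{2\tau^5},\qquad\alpha_u=z_u-\frac{\theta+5\gamma/4}{2\tau^5},\qquad\xi=\tau^{-6}.$$
Since $h(u)/\tau^5\le d_u^2t_{H_u}\le4h(u)/\tau^5$, the following hold.

- **(a)** Always $z_u\ge0$. If $z_u\le1$, then $\alpha_u\in[-1,1]$.
- **(b)** If $p$ is monotone, then $f(u)\le h(u)$, and so $z_u\le1/2$.
- **(c)** If $f(u)\le\theta+\gamma$, then $\alpha_u\le-\xi$.
- **(d)** If $h(u)\le4\tau^3$, then $\varphi_{d_u}(t_{H_u})\ge1-32/\tau^2$. In this case $u\in A$ implies $\alpha_u\ge\xi$, and $z_u\le1$ implies $f(u)\le4\tau^5$.

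**Test 2.** Estimate $\Phi_2=\sum_{u\text{ retained}}(2z_u)^{\lfloor\sqrt{\Delta_u}\rfloor}$. Reject if the estimate exceeds $2n$.

**Detectors.** Give $\alpha_u$ the weight $\Delta_u^{-1/2}$. A *detector* for an unflagged top vertex $w$ is a polynomial in the $\alpha_u$ of weighted degree at most $1/2$, with two properties on the cube where all $\alpha_u\in[-1,1]$. It takes values in $[0,1]$, and it is at most $e^{-\tau^2}$ whenever $\alpha_u\le-\xi$ for all retained neighbors $u$ of $w$.

*Medium detectors.* Let $w$ be unsaturated. The sum of $1/\Delta_u$ over its retained medium neighbors is below $10\tau$. Split these neighbors into at most $\tau^{20}$ groups, each with $\sum1/\Delta_u\le\tau^{-18}$. For each group, compose the polynomial of Lemma 6.3 with an amplifier of error $e^{-\tau^2}$.

The weighted degree is $O(\tau^2\tau^{-9}/\xi)=O(1/\tau)$, so this is a detector. On the cube, it is at least $1/2$ whenever some member of the group has $\alpha_u\ge\xi$.

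*High detectors.* Apply Lemma 7.2 independently $J=\lceil L^{1/10}\rceil$ times, with $U'$ the retained high vertices, $\Lambda=4\tau^5$ and $r=L^{-3}$. Here $1/\rho=L^{o(1)}$, so the total rate is at most $L^{-2}$, and $m=L^{O(k)}$.

In each piece, use the searches of Lemma 5.3 with $q=L^{1/10}$, an integer $D=O(k)$ satisfying $q^D\ge m$, and $\rho'/4$ in place of $\rho$. The constant $c$ of that lemma satisfies
$$\ln(1/c)=e^{O(k\ln k)}\ln\tau=(\ln L)^{o(1)}.$$
So $1/c=L^{o(1)}\le q$, as the lemma requires.

Let $\mathcal T_w$ run the search of $w$ in each piece containing it, and accept if any of these searches accepts. Let $V_w$ be the set of bottom vertices in these pieces, so $|V_w|\le Jm$. Let $\chi$ be an amplifier for the gap $(-\xi,\xi)$ with error $e^{-q}$.

Define $P_w(\alpha)$ as the probability that $\mathcal T_w$ accepts when each $u\in V_w$ belongs to the queried set independently with probability $\chi(\alpha_u)$. There are at most $2qJ$ queries, so $P_w$ is a polynomial of degree at most $L^{3/10+o(1)}$. Its weighted degree is therefore $o(1)$. If every neighbor of $w$ has $\alpha_u\le-\xi$, then $P_w\le Jme^{-q}\le e^{-\tau^2}$. So $P_w$ is a detector.

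**Test 3.** Take $\Psi$ from Lemma 6.2 with $\eta=\tau^{-25}$. Let $E_{\rm low}$ consist of the edges from low vertices to unflagged, unsaturated top vertices. Estimate
$$\Phi_3=\sum_{(u,w)\in E_{\rm low}}\Psi\big(f(w)-f(u)\big)+\sum_w\sum_P\Psi\big(f(w)-\theta-\gamma\big)\,P(\alpha)^2,$$
where $P$ ranges over the detectors constructed for $w$. Reject if the estimate exceeds $n/\tau^3$.

### 7.5 Small scales: the analysis

**Lemma 7.3.** *If $C_0$ is a large enough absolute constant, then $\Phi_2$ and $\Phi_3$ are estimable.*

**Proof.** A detector has $L^{O(k)}=n^{o(1)}$ variables, and each variable occurs in at most $\max(\Delta,Jm)$ detectors. The graph $E_{\rm low}$ has maximum degree at most $11\tau\Delta$. Together with the bounds on helper sets, this gives the second condition for estimability.

We have $\ln\tau=O(\sqrt K\ln(2/\epsilon))$ and
$$\frac F\gamma=\frac{48000L^2}{C_0K\ln^2(2/\epsilon)}.$$
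So the degree of $\Psi$ and the logarithm of its norm are $O(L/\sqrt{C_0})$.

In the variables $t_S$, each of $2z_u$ and $\alpha_u$ has degree at most $d_u\le2\sqrt{F/\Delta_u}$ and norm at most $2F\cdot9^{d_u}$. A product of these with weighted degree at most $1$ has at most $\sqrt\Delta$ factors. It therefore has degree at most $2\sqrt F=O(L/\sqrt{C_0})$, and norm at most
$$(2F)^{\sqrt\Delta}\,9^{2\sqrt F}=n^{o(1)+O(1/\sqrt{C_0})}.$$

It remains to bound the norm of $P^2$ as a polynomial in $\alpha$. It is bounded by $1$ on the cube and has degree at most $\sqrt\Delta$. Its expansion in products of Chebyshev polynomials has $L^{O(k\sqrt\Delta)}$ terms. Each coefficient has absolute value at most $2^{\sqrt\Delta}$, and each basis element has norm at most $3^{\sqrt\Delta}$. So the norm is $\exp(O(kL^{3/4}\ln L))=n^{o(1)}$. Multiplying these bounds proves the lemma. ∎

**Lemma 7.4.** *If $p$ is monotone, then $\Phi_2\le n$ and $\Phi_3\le n/\tau^4$.*

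**Proof.** By (a) and (b), $\Phi_2\le n$ and $\alpha$ lies in the cube. The sum $\Phi_3$ has at most $n\tau^{21}$ terms, so it suffices to bound each by $\eta$.

This is immediate for edge terms, and for detector terms with $f(w)\ge\theta+\gamma$. If $f(w)<\theta+\gamma$, then monotonicity and (c) give $\alpha_u\le-\xi$ for all retained neighbors of $w$. The term is then at most $(4\tau^{25})^{8\sqrt{48/\epsilon}}e^{-\tau^2}\le\eta$. ∎

**Lemma 7.5.** *If $(K,\theta)$ is a witness and $\Phi_2\le3n$, then $\Phi_3\ge2n/\tau^3$ with probability $1-o(1)$ over the pieces.*

**Proof.** Call a retained vertex *wild* if $z_u>1$. The assumption gives $\sum_{u\text{ wild}}2^{\lfloor\sqrt{\Delta_u}\rfloor}\le3n$. Hence
$$\sum_{u\text{ wild}}\Delta_u\le n/\tau^2,\qquad\#\{\text{wild high vertices}\}\le3n\cdot2^{-\lfloor L^{3/4}\rfloor}.\tag{3}$$

Take a matching of at least $10\ell$ edges from $A^+$ to $B$. Discard edges with a saturated top, edges with $h(u)>\tau^3$, and edges with a misclassified bottom. Each step loses at most $\ell$ edges. All remaining medium and high vertices are retained. At least $2\ell$ remaining edges have bottoms of the same type. All terms of $\Phi_3$ are nonnegative, so we may consider that type alone.

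*Low.* Each of these edges contributes at least $1$, so $\Phi_3\ge2\ell$.

*Medium.* By (3), at most $n/\tau^2\le\ell$ unsaturated top vertices have a wild medium neighbor. For every other matched top vertex, (d) shows that the detector containing its partner is at least $1/2$. So $\Phi_3\ge\ell/4$.

*High.* Call $u\in U'$ *bad* if it is wild or misclassified. By (3), there are at most $ne^{-\sqrt L/3}\le\delta^2n/R$ bad vertices. By (d), all other vertices of $U'$ have $f(u)\le\Lambda$. So the guarantee of Lemma 7.2 applies.

Fix any $A^*$ with $A\cap U'\subseteq A^*\subseteq U'$. Let $\pi(w)$ be the probability that one run of Lemma 7.2, followed by the search of $w$ in its piece, accepts $A^*$. We claim that at least $\ell$ vertices $w\in B$ have $\pi(w)\ge c\rho'/2$.

Suppose not, and delete these vertices from $B$ to get $B'$. By Lemma 7.2, the expected value of the pieces for $(A^*,B')$ is at least $\rho'n$. So the pieces with $\nu(A^*\cap S,B'\cap S)\ge\rho'|S|/4$ have expected total size at least $\rho'n/2$. Lemma 5.3 then gives $\sum_{w\in B'}\pi(w)\ge c\rho'n/2$. This contradicts the definition of $B'$ and proves the claim.

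Since $Jc\rho'\to\infty$, the combined search $\mathcal T_w$ accepts with probability $1-o(1)$ for each vertex in the claim. Let $X$ be the number of $w\in B$ for which $\mathcal T_w$ accepts. By Markov's inequality, $\Pr[X<\ell/2]=o(1)$, uniformly in $A^*$.

Now choose $A^*$ at random, independently of the pieces. Include all of $A\cap U'$, and include each other vertex of $U'$ that is not bad independently with probability $\chi(\alpha_u)$. By Markov's inequality again, with probability $1-o(1)$ the pieces satisfy $\mathbf E[X\mid\text{pieces}]\ge\ell/4$. Fix such pieces.

At most $Jm\cdot ne^{-\sqrt L/3}=o(\ell)$ top vertices have a bad vertex in $V_w$. Let $B''$ be the rest of $B$. For $w\in B''$, property (d) gives $\chi(\alpha_u)\ge1-e^{-q}$ on $A\cap V_w$. Coupling the two random sets gives
$$P_w(\alpha)\ge\Pr[\mathcal T_w\text{ accepts }A^*\mid\text{pieces}]-Jme^{-q}.$$
Hence $\sum_{w\in B''}P_w(\alpha)\ge\ell/5$. By Cauchy–Schwarz, $\Phi_3\ge\ell^2/(25n)=n/(2500\tau^2)$.

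In all three cases $\Phi_3\ge2n/\tau^3$. ∎

### 7.6 Proof of Theorem 3.2

Each of the $O_\epsilon(\ln L)$ pairs $(K,\theta)$ uses total rate at most $L^{-2}$ in the second stage. So the number of samples is Poisson with mean $(4+o(1))\lambda n$. We stop if it exceeds $5\lambda n$, which has probability $o(1)$.

The last batch is independent of the choice of polynomials. By Lemma 6.1 and a union bound, with probability $1-o(1)$ all estimates have error at most $n^{3/4}$. This is smaller than every margin in Tests 1–3.

If $p$ is monotone, then no test rejects, by Sections 7.1 and 7.3 and Lemma 7.4.

If $p$ is $\epsilon$-far and Test 0 does not reject, Lemma 7.1 gives a witness. At a large scale, Test 1 rejects with probability $1-o(1)$. At a small scale, either $\Phi_2>3n$ and Test 2 rejects, or Test 3 rejects with probability $1-o(1)$ by Lemma 7.5.

All error bounds are uniform over posets. So for $n\ge n_0(\epsilon)$, the tester succeeds with probability at least $2/3$ using at most
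$$5\lambda n=O\Big(\frac{n\log^2(1/\epsilon)}{\epsilon\log n}\Big)$$
samples. ∎

## References

- [ABS10] S. Arora, B. Barak, D. Steurer. Subexponential algorithms for unique games and related problems. FOCS 2010.
- [ADK15] J. Acharya, C. Daskalakis, G. Kamath. Optimal testing for properties of distributions. NeurIPS 2015.
- [AGPRY19] M. Aliakbarpour, T. Gouleakis, J. Peebles, R. Rubinfeld, A. Yodpinyanee. Towards testing monotonicity of distributions over general posets. COLT 2019. Section numbers refer to arXiv:1907.03182.
- [Amb10] A. Ambainis. Quantum search with variable times. Theory of Computing Systems, 2010.
- [BFRV11] A. Bhattacharyya, E. Fischer, R. Rubinfeld, P. Valiant. Testing monotonicity of distributions over general partial orders. ICS 2011.
- [BJY24] A. Belovs, S. Jeffery, D. Yolcu. Taming quantum time complexity. Quantum, 2024. arXiv:2311.15873.
- [BKR04] T. Batu, R. Kumar, R. Rubinfeld. Sublinear algorithms for testing monotone and unimodal distributions. STOC 2004.
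- [BRS11] B. Barak, P. Raghavendra, D. Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.
- [CCRSW25] D. Chakrabarty, X. Chen, S. Ristic, C. Seshadhri, E. Waingarten. Monotonicity testing of high-dimensional distributions with subcube conditioning. STOC 2025.
- [FH25] R. Ferreira Pinto Jr., N. Harms. Testing support size more efficiently than learning histograms. STOC 2025. arXiv:2410.18915.
- [HMW03] P. Høyer, M. Mosca, R. de Wolf. Quantum search on bounded-error inputs. ICALP 2003.
- [RV20] R. Rubinfeld, A. Vasilyan. Monotone probability distributions over the Boolean cube can be learned with sublinear samples. ITCS 2020. arXiv:2002.03415.
- [WY19] Y. Wu, P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. Annals of Statistics, 2019.
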